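\documentclass[10pt,letterpaper,twocolumn]{article}
\usepackage[margin=0.7in]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\twocolumn[
\begin{center}
{\Large\bf Optimal cavity coupling for a surface ion trap\\ on a high-finesse fold mirror}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}
The cooperativity of an ion trapped above a flat mirror is shown to be limited to $8\eta/\ell$ at leading order, for any passive optics above the chip. Here $\eta$ is the fraction of the free-space emission that strikes the mirror and $\ell$ is the two-mirror loss. A cavity folded on the mirror reaches this limit asymptotically in paraxial optics. For 422~nm light and an ion height of $169~\mu$m, its calculated cooperativity is about 60 times that of the best Gaussian plano-concave mode. With spherical end mirrors the gain is 22, and the mirror can then be screened by grounded wires that cross the mode and add only 3--8~ppm of loss. All results are analytical.
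\end{quote}
\vspace{1em}
]

Optical cavities provide an efficient interface between trapped ions and single photons~\cite{Takahashi}, but their dielectric mirrors collect charge~\cite{Harlander} and heat the ion~\cite{Teller}. Herskind \emph{et al.}~\cite{Herskind} patterned a surface trap directly on a flat high-finesse mirror, with an added loss of 80~ppm, and held an ion at a height $d=169~\mu$m above a $50~\mu$m opening in the electrodes. They proposed to complete the cavity with a concave mirror. A Gaussian mode of that cavity has its waist on the chip, so its radius $w$ at the ion obeys $w^2\ge4d/k$, with $k=2\pi/\lambda$~\cite{Kim,Novakoski}. For a round-trip loss $\ell$, the cooperativity $48/(k^2w^2\ell)$~\cite{Tanji} is then at most
\begin{equation}
C_G=\frac{12}{kd\,\ell}.\label{eq:CG}
\end{equation}
Hughes and Horak~\cite{HH1,HH2} exceeded $C_G$ by up to 18 times by numerically optimizing the concave mirror, which is the largest gain known to us. A tighter focus, however, requires a larger area of exposed dielectric. Metal shields~\cite{Kassa,Chen} leave the illuminated area open, and a conducting ZnO film that covers it has been measured to add about 50~ppm at 1650~nm~\cite{Wang}.

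In this Letter we determine how strongly an ion can be coupled by way of a flat mirror, and give an explicit cavity that approaches the limit. The trap mirror serves as the fold of a V-shaped resonator whose focus lies at the ion. The cooperativity then no longer falls as $1/d$, and the gain over $C_G$ grows in proportion to $kd$. For the wavelength, loss, mirror diameter and ion--mirror clearance that give a gain of 18 in~\cite{HH1}, we obtain 28. Oblique incidence also creates lines on the mirror where the field vanishes to second order. Metal wires on these lines screen the dielectric at a cost of a few ppm. Folded cavities with small waists~\cite{Bowtie}, metal films at nodes~\cite{Smith} and wires in dark fringes~\cite{Afshar} are each known. What is added here is the limit, its attainment, and bounds on the loss, charging and heating of the wired mirror.

The chip occupies the plane $z=0$, with the ion at $(0,0,d)$ and the trap axis along $x$. The electrodes leave open a window $A$, which is cut from the plane by a cone of half-angle $\alpha$ with its apex at the ion. The cone axis lies in the $xz$ plane at an angle $\theta>\alpha$ to the normal. One end mirror sits on this axis a distance $L$ behind the ion. The other sits on the reflected axis, a distance $L$ from the image of the ion. Each fills the continuation of the cone. We write $\ell_1$ for the loss of the window, $\ell_2$ for that of an end mirror, and $\ell=\ell_1+\ell_2$. A round trip of the V has four reflections and loses $2\ell$.

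Our examples use the values of~\cite{Herskind}: $\lambda=422$~nm, $d=169~\mu$m, $\ell_2=70$~ppm and $\ell_1=150$~ppm, the last including the fabrication loss. These give $kd=2516$ and $C_G=21.7$. We choose $\theta=45^\circ$, $\alpha=0.4$ and $L=1$~mm. The window is then a $348\times223~\mu$m$^2$ ellipse. It fits between rf rails at $115<|y|<248~\mu$m, whose null above a grounded plane lies at $\sqrt{115\cdot248}=169~\mu$m~\cite{House}.

We use the usual approximations of resonator theory. Mirrors act through local reflection coefficients, light that misses them is lost, and evanescent coupling to the ion is neglected. Cavity modes are paraxial about the unfolded axis, and the coating properties are constant over the angles in the beam. We define $C$ as the power emitted by a dipole $\boldsymbol\mu$ at the ion, divided by its free-space value. For one resonant mode this is the cooperativity $4g^2/\kappa\Gamma$ plus a background of order one, where $g$ is the coupling rate and $\kappa$ and $\Gamma$ are the cavity and atomic energy decay rates. A branching ratio would multiply all cooperativities alike.

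We first bound the effect of optical losses, allowing for the possibility that scattered light recirculates in other modes. Let $\mathbf E_0$ be a standing-wave mode, of frequency $\omega_0$, of the ideal cavity with lossless unbounded mirrors and no wires. Let $\mathbf E$ be the field that the dipole drives at $\omega_0$ in the actual structure. On the mirrors these fields have incident amplitudes $a_0$ and $a$, normalized to power per unit area, and reflection coefficients $r_0$ and $r$. The wires fill a volume $V$ with susceptibility $\chi$. The surface term in the Lorentz reciprocity theorem has magnitude $4|(r-r_0)a_0a|$, so that
\begin{align*}
\omega_0|\boldsymbol\mu\cdot\mathbf E_0|\le{}&4\int|r-r_0|\,|a_0|\,|a|\,dA\\
&+\omega_0\epsilon_0|\chi|\int_V|\mathbf E_0|\,|\mathbf E|\,dV .
\end{align*}
By energy conservation the dipole emits the power
\[
P=\int(1-|r|^2)|a|^2dA+\frac{\omega_0\epsilon_0}{2}\,{\rm Im}\,\chi\int_V|\mathbf E|^2dV .
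\]
The Cauchy--Schwarz inequality now gives $\omega_0^2|\boldsymbol\mu\cdot\mathbf E_0|^2\le4PW$, where
\begin{equation}
W=\int\frac{4|r-r_0|^2}{1-|r|^2}|a_0|^2dA+\frac{\omega_0\epsilon_0M}{2}\int_V|\mathbf E_0|^2dV\label{eq:W}
\end{equation}
and $M=|\chi|^2/{\rm Im}\,\chi$. Place the ion at an antinode with $\boldsymbol\mu$ along the field. If $I$ is the one-way intensity there, then $|\mathbf E_0|^2=8I/\epsilon_0c$. Dividing $P$ by the free-space power $\omega_0^4\mu^2/12\pi\epsilon_0c^3$ yields
\begin{equation}
C\ge\frac{24\pi I}{k^2W}.\label{eq:lower}
\end{equation}
Only the ideal mode enters. The surface weight in Eq.~(\ref{eq:W}) is $\ell_j$, to first order, on a coating with $r=r_0\sqrt{1-\ell_j}$, and it is 4 where light is clipped. Reflection from the electrodes would raise the latter weight by at most $(1+|r|)/(1-|r|)$. The argument is of the variational type used for lossy media in~\cite{Cherkaev}, and $M$ is the material factor of Miller \emph{et al.}~\cite{Miller}.

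Consider now spherical end mirrors of radius $L+z_R^2/L$. They support a $y$-polarized Gaussian mode with a waist $w_0$ at the ion and $z_R=kw_0^2/2$. Let the coating place the node of $s$-polarized light at its surface. Near the window the mode consists locally of four plane waves of equal amplitude $E_i$, and its $s$-polarized part has magnitude
\begin{equation}
4E_i\,|\sin(kz\cos\theta)\,\sin(kx\sin\theta)|.\label{eq:node}
\end{equation}
Here $x$ is measured across a nodal line. These lines are nearly circles centered under the ion, with local spacing $\Lambda=\pi/(k\sin\theta)$. Because the local angle of incidence varies, $\Lambda$ runs from 0.23 to $0.56~\mu$m over our window. On every line we place a wire of width $b$ and thickness $t$, which joins the ground electrode at both ends.

The wires also see the small $p$-polarized part of the mode, which need not vanish on them. Let $F_p$ be its fraction of the power. It is orthogonal to the field~(\ref{eq:node}), and its four waves add at most $16E_i^2F_p$ to the beam average of $|\mathbf E_0|^2$. The wire volume per unit area is $bt/\Lambda$, and the two counterpropagating beams together deliver $\epsilon_0cE_i^2\cos\theta$ per unit area. We allow the nodes to be misplaced by $x_0$ laterally and $z_0$ vertically, and use $|\sin u|\le|u|$. The last term of Eq.~(\ref{eq:W}) then amounts to a loss per reflection
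\begin{align}
\ell_w\le\frac{8}{\pi}Mk^2bt\tan\theta\,\Big[F_p&+\frac{k^4\sin^22\theta}{4}\Big(\frac{b^2}{12}+x_0^2\Big)\nonumber\\
&\times\Big(\frac{t^2}{3}+t|z_0|+z_0^2\Big)\Big],\label{eq:lw}
\end{align}
which accounts for both absorption and scattering.

The fraction $F_p$ is made small by giving the coating a retardance $\Delta$ between $p$ and $s$, relative to a perfect conductor. To calculate it, unfold the cavity and label each plane wave by the inclination $\boldsymbol\vartheta$ of its line of propagation to the axis. Its $s$ direction is $\hat{\mathbf y}+\vartheta_y\cot\theta\,\hat{\mathbf e}$, where $\hat{\mathbf e}$ is the transverse unit vector in the $xz$ plane. To first order in $\vartheta_y$, we seek a mode with angular spectrum
\[
G(\boldsymbol\vartheta)\,[\hat{\mathbf y}+(1+q)\,\vartheta_y\cot\theta\,\hat{\mathbf e}],
\]
where $G$ is the Gaussian. Its $p$ amplitude is $qG\vartheta_y\cot\theta$, so the fold maps $q$ to $e^{i\Delta}q$. The function $\vartheta_yG$ is a first-order Hermite--Gauss mode. An end mirror therefore maps $1+q$ to $e^{i\gamma}(1+q)$, where $\gamma=2\arctan(z_R/L)$ is the amount by which the Gouy phase to the mirror and back falls short of $\pi$. The wave arriving at the chip reproduces itself if $1+q=e^{i\gamma}(1+e^{i\Delta}q)$. Since $\langle\vartheta_y^2\rangle=(kw_0)^{-2}$, we obtain
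\begin{equation}
F_p=\frac{\cot^2\theta}{k^2w_0^2}\,\frac{\sin^2(\gamma/2)}{\sin^2[(\gamma+\Delta)/2]}.\label{eq:Fp}
\end{equation}

For $w_0=1~\mu$m we have $\gamma=0.0149$. A retardance $|\Delta|=0.5$ gives $F_p\le4.4\times10^{-6}$, a thousand times less than at $\Delta=0$. Bulk gold has $\chi=-2.7+5.7i$ at 422~nm~\cite{JC}, so $M=7.0$. With $b=20$~nm and $t=5$~nm, the prefactor in Eq.~(\ref{eq:lw}) is 0.395. The bound is then 3~ppm for exact registration, and 8~ppm for $|x_0|=5$~nm and $|z_0|=2$~nm. The fraction clipped at each reflection is $\nu=\exp(-\alpha^2k^2w_0^2/2)=2\times10^{-8}$. With $\ell_w=8$~ppm, Eq.~(\ref{eq:lower}) gives
\begin{equation}
C\ge\frac{24}{k^2w_0^2(\ell+\ell_w+8\nu)}\simeq470\simeq22\,C_G .\label{eq:Cgauss}
\end{equation}

We next ask how much coupling a window can support at all. Let the space above the ion contain any linear passive system that returns at most a fraction $1-\ell_2$ of the power it receives. It may have many elements or many degenerate modes, and it need not be reciprocal or paraxial. All waves are referred to $z=0$ by free propagation and normalized to flux, and $r$ is now the local Jones matrix of the chip. The dipole emits a downward wave $f$ and an upward wave $\tilde f$, with $\|f\|^2=\|\tilde f\|^2=1/2$. The dipole pattern is symmetric under inversion, so $|\tilde f|=|f|$ at each point. The collection efficiency of the window is $\eta=\int_A|f|^2dA$.

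If $a$ is the total wave incident on the chip, the upper system receives $ra+\tilde f$ and returns $a-f$. The emitted power is the sum of the net upward and downward fluxes,
\begin{equation}
C=\|ra+\tilde f\|^2-\|a-f\|^2+\|a\|^2-\|ra\|^2 .\label{eq:flux}
\end{equation}
Expanding the norms gives $C=2\,{\rm Re}\langle u,a\rangle$ with $u=f+r^\dagger\tilde f$. Passivity applied to the same expression gives
\[
C\ge\ell_2\|a-f\|^2+\int\ell_1|a|^2dA,
\]
where we set $\ell_1=1$ outside $A$. We subtract this inequality from twice the identity and maximize over $a$ at each point:
\[
C\le\int\Big[\frac{|2u+\ell_2f|^2}{\ell_1+\ell_2}-\ell_2|f|^2\Big]dA .
\]
Since $|r^\dagger\tilde f|^2\le(1-\ell_1)|f|^2$, the integrand is at most
\[
\frac{(8+4\ell_2-4\ell_1-\ell_1\ell_2)|f|^2+4(2+\ell_2)\,{\rm Re}(\tilde f^\dagger rf)}{\ell_1+\ell_2}.
\]
The coefficient of $|f|^2$ is at most $8/\ell+4$ on the window and at most 4 elsewhere. The interference term is confined to the window. At a distance $R$ from the ion, $f$ and $\tilde f$ have the phases $e^{ikR}$ and $e^{-ikR}$. Hence $\int_A\tilde f^\dagger rf\,dA=\int B(R)e^{2ikR}dR$, where $B$ has total variation $O(1/d)$ for a uniformly coated window of fixed angular shape. One integration by parts bounds this integral by $O(1/kd)$, and so
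\begin{equation}
C\le\frac{8}{\ell}\Big[\eta+O\Big(\frac{1}{kd}\Big)\Big]+2 .\label{eq:upper}
\end{equation}
For a cone whose axis is perpendicular to the dipole, $\eta=(4-3\cos\alpha-\cos^3\alpha)/8\simeq3\alpha^2/8$. The leading term of Eq.~(\ref{eq:upper}) is 290 for the opening of~\cite{Herskind} and 2070 for our window. Electrodes with a reflection loss $\ell_e<1$ would count in this bound as a further window and add about $4/\ell_e$.

To reach the limit, the mode must fill the window uniformly. We take an unwired window with $\Delta=0$ and use the near-concentric flat-topped beam of Bondarescu and Thorne~\cite{Mesa},
\[
\psi(\boldsymbol\rho,\zeta)=\int_{|\boldsymbol\vartheta|<\beta}G_{\boldsymbol\vartheta}(\boldsymbol\rho,\zeta)\,d^2\vartheta .
\]
Here $\zeta$ is the unfolded distance from the ion, $\boldsymbol\rho$ is the transverse position, and $\beta<\alpha$. The Gaussian beam $G_{\boldsymbol\vartheta}$ equals $\exp(-\rho^2/w_0^2+ik\boldsymbol\vartheta\cdot\boldsymbol\rho)$ at $\zeta=0$, and we now choose $z_R=d$. End mirrors that follow the wavefronts of $\psi$ conjugate it and so make it an eigenmode~\cite{Belanger,HH2}. The intensity at the ion is $I=(\pi\beta^2)^2$. By Parseval's theorem at $\zeta=0$, the power is at most $\lambda^2\pi\beta^2$.

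It remains to bound the clipping. Each component has modulus $(w_0/w)\exp(-|\boldsymbol\rho-\zeta\boldsymbol\vartheta|^2/w^2)$, with $w^2=w_0^2(1+\zeta^2/z_R^2)$. All apertures are at least $z_R$ from the ion, and there $w/|\zeta|\le\tau=2/\sqrt{kz_R}$. At an angle $\vartheta=\rho/|\zeta|>\beta$, enlarging the disc of integration to its tangent half-plane gives
\[
\zeta^2|\psi|^2\le\frac{\lambda^2}{2}\,{\rm erfc}^2\xi\le\frac{\lambda^2e^{-2\xi^2}}{2\pi\xi^2},\qquad\xi=\frac{\vartheta-\beta}{\tau}.
\]
Set $\beta=\alpha-\xi_0\tau$ and integrate over $\vartheta>\alpha$. In this range $\vartheta/\xi^2\le\alpha/\xi_0^2$, and $\int_{\xi_0}^\infty e^{-2\xi^2}d\xi\le e^{-2\xi_0^2}/4\xi_0$. The power clipped at one reflection is therefore at most $\nu\lambda^2\pi\beta^2$, with $\nu$ given below. Thus $W\le(2\ell+16\nu)\lambda^2\pi\beta^2$, and Eq.~(\ref{eq:lower}) becomes
\begin{equation}
C\ge\frac{3\beta^2}{\ell+8\nu},\qquad\nu=\frac{\alpha\tau\,e^{-2\xi_0^2}}{4\pi\beta^2\xi_0^3}.\label{eq:mesa}
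\end{equation}
As $kd\to\infty$ with $\alpha$, $\ell$, $\xi_0$ and $L/d$ fixed, we have $\beta\to\alpha$ and $\nu\to0$. The right-hand side tends to $3\alpha^2/\ell$, which is the paraxial value of $8\eta/\ell$. The constant 8 in Eq.~(\ref{eq:upper}) is therefore sharp, and the folded cavity is asymptotically optimal among all passive systems above this window.

In our example $\tau=0.0399$, and $\xi_0=2$ gives $\beta=0.320$ and $\nu=5.2\times10^{-7}$. Equation~(\ref{eq:mesa}) then yields $C\ge1370$, up to nonparaxial corrections of relative order $\beta^2$. This is about $60\,C_G$, or two thirds of the limit.

A direct comparison can also be made with the best case of~\cite{HH1}. That case has $\lambda=1033$~nm, $d=500~\mu$m, $\ell=20$~ppm, a large flat mirror and a curved mirror $500~\mu$m in diameter. We use two end mirrors of the same diameter, with $\theta=45^\circ$ and $L=1$~mm, so that $\alpha=0.25$ and no reflecting surface is closer than $500~\mu$m to the ion. Only the end mirrors clip, so we may take $z_R=L$, which gives $\tau=0.0256$. With $\xi_0=2.2$ we find $\beta=0.194$ and $\nu=8\times10^{-8}$. The bound~(\ref{eq:mesa}) is then $28\,C_G$, against the numerical optimum of $18\,C_G$ for one shaped mirror.

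Charging of the wired window can be bounded without knowing the layer structure of the coating. We treat the wires and electrodes as thin grounded conductors in $z=0$. The half-space below holds any dielectric whose relative permittivity has a real part $\epsilon'\ge\epsilon_m$. Consider a radial section through one gap, with $|x|<\Lambda/2$ now measured from the middle of the gap. Following Philip~\cite{Philip}, define for $z>0$
\[
U=\frac{\Lambda}{\pi}\,{\rm Re}\,{\rm arccosh}\frac{\cos[\pi(x+iz)/\Lambda]}{\sin(\pi b/2\Lambda)}-z .
\]
This function is harmonic, positive and bounded. It vanishes on the wires, has $\partial_zU=-1$ on the gap, and has no flux through $x=\pm\Lambda/2$. For any potential $\phi$ that vanishes on the metal, integration by parts over the half-strip gives
\[
\int|\nabla\phi|^2=\int U^2\Big|\nabla\frac{\phi}{U}\Big|^2+\int_{\rm gap}\frac{|\phi|^2}{U}\ge\frac1h\int_{\rm gap}|\phi|^2,
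\]
where $h$ is the maximum of $U$ on the gap,
\begin{equation}
h=\frac{\Lambda}{\pi}\,{\rm arccosh}\frac{1}{\sin(\pi b/2\Lambda)}.
\end{equation}
The widest gap gives $0.64~\mu$m. The cylindrical volume element varies by less than 1\% across a gap, so $h=0.65~\mu$m serves for the whole window.

We sum over all gaps and both half-spaces, and let $\|\cdot\|$ now denote the $L^2$ norm on $A$. The potential of a surface charge $\sigma$ on the gaps then obeys
\begin{equation}
\frac{\epsilon_0(1+\epsilon_m)}{h}\|\phi\|^2\le\epsilon_0\!\int\!\epsilon'|\nabla\phi|^2dV\le\|\sigma\|\,\|\phi\|,\label{eq:energy}
\end{equation}
where the second step follows from Gauss's law. The field at the ion is $-\int_A\mathbf K\phi\,dA$, with $\mathbf K$ the gradient of the Poisson kernel $d/2\pi R^3$ with respect to the ion position. Every charge pattern with $|\sigma|\le\sigma_0$ therefore produces a field
\begin{equation}
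|\mathbf E|\le h\|\mathbf K\|\sqrt{|A|}\;\frac{\sigma_0}{\epsilon_0(1+\epsilon_m)}.\label{eq:charge}
\end{equation}
In terms of the polar angle $\theta'$ and the solid angle seen from the ion,
\[
\|\mathbf K\|^2=\int\frac{(1+3\cos^2\theta')\cos^3\theta'}{4\pi^2d^4}\,d\Omega=\frac{0.48}{4\pi^2d^4}
\]
for our window. The dimensionless factor in Eq.~(\ref{eq:charge}) is then $6.2\times10^{-4}$.

For comparison, a uniformly charged open hole of radius $\rho_0$ on a homogeneous dielectric has the classical surface potential $2\sigma_0(\rho_0^2-\rho^2)^{1/2}/[\pi\epsilon_0(1+\epsilon_m)]$. For $\rho_0\ll d$ the corresponding factor is $4\rho_0^3/3\pi d^3$, which is $1.4\times10^{-3}$ for the opening of~\cite{Herskind}. The wired window has 31 times the area of that opening and less than half its worst-case stray field.

Heating follows from the same inequality. By the fluctuation--dissipation theorem~\cite{Brownnutt,Teller}, the one-sided field noise along an axis $j$, at temperature $T$ and secular frequency $\omega$, is
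\[
S_j=\frac{4k_BT}{\omega}\,\epsilon_0\int\epsilon''|\nabla\phi_j|^2dV .
\]
Here $\phi_j$ is the potential of a unit dipole along $j$, and $\epsilon''$ is the imaginary part of the permittivity. Subtract the potential that the dipole would have above an unbroken conducting plane, which is zero in the dielectric. The remainder is the potential of the charge $\sigma=K_j$ on the gaps. Equation~(\ref{eq:energy}) bounds its energy integral by $h\|K_j\|^2/[\epsilon_0(1+\epsilon_m)]$. If no layer has a loss tangent above $\tan\delta$, it follows that
\begin{equation}
\omega\sum_jS_j\le h\|\mathbf K\|^2\,\frac{4k_BT\tan\delta}{\epsilon_0(1+\epsilon_m)},\label{eq:noise}
\end{equation}
with $h\|\mathbf K\|^2=9.7\times10^6$~m$^{-3}$. For a small open hole, the potential quoted above replaces this factor by $[\epsilon_m/(1+\epsilon_m)]\,4\rho_0^3/3\pi^2d^6$. That is $7\times10^7$~m$^{-3}$ for the $50~\mu$m opening with $\epsilon_m=3.8$, about seven times more. This comparison concerns the sum over the three axes, since the noise of a centered hole is almost entirely vertical.

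The wires contribute Johnson noise as well. To first order in their resistivity $\varrho$, each collects a current $J=\omega\Lambda K_j$ per unit length. For a wire of length at most $D$ grounded at both ends, Wirtinger's inequality bounds the dissipation by $(\varrho/2bt)(D/\pi)^2\int|J|^2dl$. Summing over the wires gives
\[
\sum_jS_j\le4k_BT\,\frac{\varrho\Lambda_{\max}}{bt}\,\frac{D^2}{\pi^2}\,\|\mathbf K\|^2 .
\]
Our window has $D=235~\mu$m. Take $T=15$~K and $\omega=2\pi\times0.7$~MHz, and assume $\tan\delta=10^{-2}$ and $\varrho=2\times10^{-7}~\Omega\,$m. The dielectric and the wires then add at most $1.9\times10^{-6}$ and $0.4\times10^{-6}$~V$^2$/m$^2$ to $\omega\sum_jS_j$. Their total is below the $3.6\times10^{-6}$~V$^2$/m$^2$ measured along a single axis in~\cite{Herskind}. These bounds cover the window only. They exclude anomalous electrode noise and the end mirrors, whose distance can be increased without changing Eqs.~(\ref{eq:Cgauss}) and~(\ref{eq:mesa}).

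In summary, the cooperativity available from a flat trap mirror is set by its solid angle through $8\eta/\ell$, and a folded cavity attains this value asymptotically. At the ion height and losses of the original mirror trap, the calculated cooperativity rises from 22 to about 1400. With spherical end mirrors it is about 470, and the window can be screened by wires at 3--8~ppm.

These are calculated results, and no device has been built or simulated. The wire loss comes in addition to the measured 80~ppm process loss, which we have retained throughout. A realization needs a $45^\circ$ coating with the assumed loss and phases, and any angular dispersion of its phase must be figured into the end mirrors. It also needs continuous nanowires registered to the fringes within several nanometers. Finally, the fold gives up the alignment tolerance of a plano-concave cavity. Our Gaussian example lies $0.11~\mu$m from the concentric point, compared with about $0.2~\mu$m reached experimentally~\cite{Nguyen}, and this margin shrinks as $1/L$. If these requirements are met, the ion can be raised above the chip to reduce heating without loss of cooperativity.

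\begin{thebibliography}{99}\small
\bibitem{Takahashi} H. Takahashi, E. Kassa, C. Christoforou, and M. Keller, Phys. Rev. Lett. \textbf{124}, 013602 (2020).
\bibitem{Harlander} M. Harlander, M. Brownnutt, W. H\"ansel, and R. Blatt, New J. Phys. \textbf{12}, 093035 (2010).
\bibitem{Teller} M. Teller \emph{et al.}, Phys. Rev. Lett. \textbf{126}, 230505 (2021).
\bibitem{Herskind} P. F. Herskind, S. X. Wang, M. Shi, Y. Ge, M. Cetina, and I. L. Chuang, Opt. Lett. \textbf{36}, 3045 (2011); arXiv:1011.5259.
\bibitem{Kim} T. Kim, P. Maunz, and J. Kim, Phys. Rev. A \textbf{84}, 063423 (2011).
\bibitem{Novakoski} E. Novakoski and J. Kim, arXiv:2506.06268.
\bibitem{Tanji} H. Tanji-Suzuki \emph{et al.}, Adv. At. Mol. Opt. Phys. \textbf{60}, 201 (2011).
\bibitem{HH1} W. J. Hughes and P. Horak, ``Advanced mirror shapes for mode enhancement in plano-concave cavities,'' arXiv:2510.07251.
\bibitem{HH2} W. J. Hughes and P. Horak, ``Retroreflective surface optimisation for optical cavities with custom mirror profiles,'' arXiv:2508.14712.
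\bibitem{Kassa} E. Kassa, S. Gao, S. Teh, D. van Dinter, and H. Takahashi, arXiv:2409.05123.
\bibitem{Chen} W.-B. Chen \emph{et al.}, arXiv:2510.25294.
\bibitem{Wang} W. Wang, D. Fomra, A. Agrawal, H. J. Lezec, and J. W. Britton, arXiv:2506.02501.
\bibitem{Bowtie} Y.-T. Chen \emph{et al.}, Opt. Express \textbf{30}, 37426 (2022).
\bibitem{Smith} P. W. Smith, M. V. Schneider, and H. G. Danielmeyer, Bell Syst. Tech. J. \textbf{48}, 1405 (1969).
\bibitem{Afshar} S. S. Afshar, E. Flores, K. F. McDonald, and E. Knoesel, Found. Phys. \textbf{37}, 295 (2007).
\bibitem{House} M. G. House, Phys. Rev. A \textbf{78}, 033402 (2008).
\bibitem{Cherkaev} A. V. Cherkaev and L. V. Gibiansky, J. Math. Phys. \textbf{35}, 127 (1994).
\bibitem{Miller} O. D. Miller \emph{et al.}, Opt. Express \textbf{24}, 3329 (2016).
\bibitem{JC} P. B. Johnson and R. W. Christy, Phys. Rev. B \textbf{6}, 4370 (1972).
\bibitem{Mesa} M. Bondarescu and K. S. Thorne, Phys. Rev. D \textbf{74}, 082003 (2006).
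\bibitem{Belanger} P. A. B\'elanger and C. Par\'e, Opt. Lett. \textbf{16}, 1057 (1991).
\bibitem{Philip} J. R. Philip, Z. Angew. Math. Phys. \textbf{23}, 353 (1972).
\bibitem{Brownnutt} M. Brownnutt, M. Kumph, P. Rabl, and R. Blatt, Rev. Mod. Phys. \textbf{87}, 1419 (2015).
\bibitem{Nguyen} C. H. Nguyen, A. N. Utama, N. Lewty, and C. Kurtsiefer, Phys. Rev. A \textbf{98}, 063833 (2018).
\end{thebibliography}

\end{document}
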